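\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fn}[1]{\|#1\|_{\mathrm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sharp Minimax Rates for Loading Spaces in Tensor Factor Models under Federated Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

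\begin{abstract}
Several clients observe tensors from Tucker factor models with shared loading spaces, and each may publish only a differentially private summary. The minimax risk for estimating a loading space was previously known up to logarithmic factors, for strong factors and fixed ranks. We determine it up to constants, allowing growing ranks and weak, client-specific factor strengths. The rate contains no logarithm, not even $\log(1/\delta)$, and depends on the other modes only through their ranks. One round of communication attains it under worst-case privacy, provided that every client could estimate the loading spaces to constant accuracy without privacy and meets a logarithmic sample-size condition. We also show that a local signal condition is unavoidable: for rank-one models with small factor strength, reducing the local sample sizes by a constant factor can multiply the noninteractive minimax risk by the dimension. The estimator uses oracle tuning and is not computationally efficient.
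\end{abstract}

\noindent{\sl Keywords and phrases:} Differential privacy; federated learning; minimax rate; phase transition; tensor factor model; weak factors.

\section{Introduction}

Imaging studies, multi-tissue expression experiments and recommendation systems all produce records that are arrays with several indices. A Tucker factor model summarizes such records by a small core tensor and one loading space per index. If the records belong to different institutions, these spaces must be learned from whatever the institutions are willing to publish. Federated differential privacy (FDP) requires that no single record noticeably affect what is published.

\citet{CWC} recently gave the first minimax analysis of this problem. Their bounds agree up to logarithms when the factors are strong and the ranks and noise variance are fixed. Otherwise the bounds can differ by powers of the rank and of the dimension. Their upper bound also requires a signal strong enough for a handful of records to reveal the loading space. We ask for the exact order of the risk, and for the amount of local signal that is really needed to attain it.

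\subsection{Related literature}

\noindent\textbf{Tensor factor models.}
\citet{CYZ} developed the Tucker factor model for tensor time series. Projecting on estimates of the other modes is known to reduce the noise in the mode of interest \citep{ZX,HCYZ}. Our clients perform such a projection without publishing it, and without any eigengap in the other modes.

\medskip\noindent\textbf{Differentially private PCA.}
For vector data, rates that are optimal up to logarithms were obtained by \citet{LKJO} for rank one, and by \citet{CXZ} and \citet{DS} for general rank. The privacy guarantee of \citet{CXZ} holds with high probability under the model; that of \citet{DS} is worst-case. Exponential mechanisms built from robust estimators \citep{HKMN,AUZ} avoid a multiplicative $\log(1/\delta)$, but their volume arguments need $n\eps$ to exceed the number of parameters. A federated client need not satisfy this.

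\medskip\noindent\textbf{Federated differential privacy.}
\citet{CCV} derived FDP lower bounds from the van Trees inequality. \citet{LCXZ} found the harmonic-mean form of the rate for federated PCA, up to logarithms and with high-probability privacy. The closest work is \citet{CWC}. We use their model, their weighted aggregation, and their observation that a reflection symmetry removes the bias relevant to the server.

\medskip\noindent\textbf{Private evaluation of black-box statistics.}
We evaluate a non-private estimator on all large subsamples. The use of stable subsets, and of monotone functions built from them, comes from \citet{KL} and \citet{LRSS}; see \citet{AAS} for vector-valued functions without a supplied sensitivity bound. Our stability test is an instance of propose-test-release \citep{DL}.

\subsection{List of contributions}

Firstly, Theorem~\ref{thm:upper} gives a noninteractive estimator attaining the rate $\mathfrak R$ in \eqref{eq:rate}. Relative to \citet[Theorem~1]{CWC}, it removes all logarithms, removes a factor of the rank from the privacy term, and replaces the product of the other dimensions by the product of the other ranks. Its signal condition concerns a client's whole sample. The main new tool is a max--min envelope of Gaussian densities, whose noise scale does not depend on $\delta$.

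Secondly, Theorem~\ref{thm:lower} shows that $\mathfrak R$ is optimal up to a constant, even among interactive protocols. It covers growing ranks and heterogeneous weak factors.

Thirdly, one might hope that $\mathfrak R$ is the noninteractive rate with no local signal condition at all. Theorem~\ref{thm:threshold} disproves this. For rank-one models with small factor strength, the privacy term grows by a factor of the dimension once the clients fall a constant factor below the local estimation threshold.

\subsection{Notation and organization}

We write $\|\cdot\|$, $\fn{\cdot}$ and $\ip{\cdot}{\cdot}$ for the spectral norm, Frobenius norm and trace inner product, and $\|\cdot\|_{\psi_1}$ for the sub-exponential norm. For the target mode $k\in[K]$, put
\[
d=p_k,\quad r=r_k,\quad q=\prod_{\ell\ne k}p_\ell,\quad s=\prod_{\ell\ne k}r_\ell,\quad \bar r=r\wedge(d-r),\quad D=r(d-r).
\]
Let $\G$ be the set of rank-$r$ orthogonal projectors on $\R^d$. A difference of two of its elements has rank and squared Frobenius norm at most $2\bar r$, and $d\bar r\le 2D$. For symmetric $S$, $\Top(S)$ is the projector on the leading $r$ eigenvectors if it is unique, and the zero matrix otherwise. Positive constants $c,C$ depend at most on $C_\lambda$ in Assumption~\ref{ass:factor} and may change from line to line.

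Section~\ref{sec:method} describes the estimator, Section~\ref{sec:main} gives the matching bounds, and Section~\ref{sec:threshold} examines the local conditions. Section~\ref{sec:disc} lists what remains open. All proofs are in the appendix.

\section{Methodology}\label{sec:method}

\subsection{Federated model and differential privacy}

Client $j\in[m]$ holds $n_j$ tensors $\mathbf X_{j,t}=\mathbf F_{j,t}\times_1A_1\cdots\times_KA_K+\mathbf E_{j,t}$, with $A_\ell\in\R^{p_\ell\times r_\ell}$. Their mode-$k$ matricizations are
\begin{equation}\label{eq:model}
Y_{j,t}=AF_{j,t}V^\top+E_{j,t}\in\R^{d\times q},\qquad A=A_k,\quad V=\textstyle\bigotimes_{\ell\ne k}A_\ell,\quad F_{j,t}\in\R^{r\times s}.
\end{equation}
The target is $P=AA^\top$.

\begin{definition}
A protocol with transcript $\mathcal T$ is $(\boldsymbol\eps,\boldsymbol\delta)$-FDP if $\P(\mathcal T\in S)\le e^{\eps_j}\P'(\mathcal T\in S)+\delta_j$ for all measurable $S$, whenever $\P$ and $\P'$ refer to two arbitrary inputs that differ in one record of client $j$. It is \emph{noninteractive} if $\mathcal T=(M_1,\dots,M_m)$, where each $M_j$ is computed from the data and independent randomness of client $j$. In an \emph{interactive} protocol, a message may also depend on all earlier messages.
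\end{definition}

Throughout, $\eps_j\in(0,1]$ and $\delta_j\in(0,1)$. Let $\sigma^2$ be the noise variance and $\lambda_j$ the factor strength of client $j$, as specified in Section~\ref{sec:main}. Define
\begin{equation}\label{eq:rate}
\frac1{\kappa_j}=\frac{\sigma^2}{\lambda_j}+\frac{s\sigma^4}{\lambda_j^2},\qquad
\Psi_j^2=\frac1{\kappa_j}\Big(\frac{D}{n_j}+\frac{D^2}{n_j^2\eps_j^2}\Big),\qquad
\mathfrak R=\frac1{\sum_{j=1}^m\Psi_j^{-2}}\wedge\bar r,
\end{equation}
and the weights $w_j=\Psi_j^{-2}/\sum_i\Psi_i^{-2}$.

\subsection{Federated private loading-space estimation}\label{sec:est}

We describe one client and drop the index $j$. With constants $c_h,\eta_0,C_\eta,\kappa_*$ fixed in the appendix, set
\[
\eps_0=\eps/3,\qquad h=8\big\lfloor c_hn\sqrt{1\wedge\kappa}\big\rfloor,\qquad
\eta=\begin{cases}\{C_\eta(D+n)/(n\kappa)\}^{1/2},&\kappa\ge\kappa_*,\\ \eta_0,&\kappa<\kappa_*.\end{cases}
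\]

\noindent\textbf{Subsample estimators.}
For each $\ell\ne k$, fix a smallest $(2K)^{-1/2}$-net, in spectral norm, of the rank-$r_\ell$ projectors on $\R^{p_\ell}$. Let $\mathcal Q$ be an ordered list of the Kronecker products of their elements. For each $J\subseteq[n]$ with $|J^c|\le2h$, define $f_J\in\G\cup\{0\}$ as follows.

If $\kappa\ge\kappa_*$, attach to record $t$ an independent matrix $W_t$ of $\mathcal N(0,\sigma^2)$ entries, and use the usual Gaussian splitting $Y_t^\pm=Y_t\pm W_t$. Put $S^\pm_{J,Q}=n^{-1}\sum_{t\in J}Y_t^\pm Q(Y_t^\pm)^\top$. Let $Q_J$ be the first $Q\in\mathcal Q$ maximizing the $r$th largest eigenvalue of $S^+_{J,Q}$, and set $f_J=\Top(S^-_{J,Q_J})$.

If $\kappa<\kappa_*$, use a sign criterion in the spirit of matrix depth \citep{CGR}:
\[
G_J(P')=\max_{P''\in\G,\,Q\in\mathcal Q}\ \sum_{t\in J}\sgn\ip{P''-P'}{Y_tQY_t^\top},\qquad P'\in\G .
\]
Take the center of the smallest Frobenius ball containing all minimizers of $G_J$, and let $f_J$ be its image under $\Top$.

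\medskip\noindent\textbf{Stable subsets.}
For $|I^c|\le h$, let $\mathcal C_I=\{f_J:J\subseteq I,\ |J^c|\le2h\}$. Call $I$ \emph{stable} if $\mathcal C_I\subseteq\G$ and $\mathcal C_I$ has Frobenius diameter at most $2\eta$. Let $\mathcal S$ be the family of stable sets, and let $\rho=\min_{I\in\mathcal S}|I^c|$, with $\rho=h+1$ if $\mathcal S=\emptyset$.

\medskip\noindent\textbf{Envelope release.}
Let $\varphi_\tau$ be the centered isotropic Gaussian density with variance $\tau^2$ on the space of symmetric $d\times d$ matrices, equipped with the trace inner product. Define
\begin{equation}\label{eq:g}
g(M)=\max_{I\in\mathcal S}\ e^{-\eps_0|I^c|}\min_{f\in\mathcal C_I}\varphi_\tau(M-f),\qquad \tau=\frac{256\,\eta\sqrt{n\wedge D}}{\eps_0h}.
\end{equation}

\noindent\textbf{Tournament release.}
Put $L=16\eta/h$ and $\alpha=L(\sqrt{nD}+D/\eps_0)$. For symmetric $v$ with $\fn v\le1$, define
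\begin{equation}\label{eq:T}
H(v)=\min_{I\in\mathcal S}\Big\{\max_{f\in\mathcal C_I}\ip vf+L|I^c|\Big\},\qquad T(v)=\frac{H(v)-H(-v)}2 .
\end{equation}
Let $\mathcal N$ be a maximal $\alpha$-separated subset of $(\G,\fn\cdot)$, conjugated by an independent Haar orthogonal matrix. Write $v(P'',P')=(P''-P')/\fn{P''-P'}$, with $v(P',P')=0$, and set $\beta(P')=\max_{P''\in\mathcal N}T(v(P'',P'))$. We apply the exponential mechanism \citep{MT} to this score, following the testing approach of \citet{Birge} and its private version in \citet{BKSW}.

\begin{algo}\label{alg}
Each client performs the following steps.
\begin{enumerate}
\item Draw $N\in\{0,\dots,h/4\}$ with $\P(N=i)\propto e^{-\eps_0|i-h/8|}$. If $\rho>N$, send $M=0$ and stop. Otherwise the client is said to \emph{pass}.
\item If $\eps_0h\le D$, send $M$ drawn from the density proportional to $g$.
\item If $\eps_0h>D$, send $M\in\mathcal N$ drawn with probability proportional to $\exp\{-\eps_0\beta(M)/L\}$.
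\end{enumerate}
The server returns a projector $\widehat P$ on $r$ leading eigenvectors of $\sum_jw_jM_j$.
\end{algo}

\subsection{Sensitivity analysis and privacy guarantees}

The next two results use only that $f_J$ depends on the records in $J$ alone. We assume that $8\le h\le n/2$.

\begin{lemma}\label{lem:sens}
Fix the matrices $W_t$, and consider two datasets that differ in one record, the second marked by primes. Then $|\rho-\rho'|\le1$. If $\rho\vee\rho'\le h/2$, then
\begin{enumerate}
\item[(i)] $|T(v)-T'(v)|\le L$ whenever $\fn v\le1$;
\item[(ii)] $\int(g-e^{\eps_0}g')_+\le e^{-\eps_0h/4}\int g$, provided that $\eps_0h\le D$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:dp}
If $\eps_jh_j\ge24\log(3/\delta_j)$ for all $j$, then Algorithm~\ref{alg} is $(\boldsymbol\eps,\boldsymbol\delta)$-FDP.
\end{proposition}

The Gaussian mechanism pays a factor $\log(1/\delta)$ in variance because its likelihood ratios are unbounded. In \eqref{eq:g}, every term with $|I^c|<h$ is bounded pointwise by $e^{\eps_0}g'$. The noise only has to make the remaining terms negligible in mass. As a result, $\delta$ enters the sample-size condition and not the noise scale.

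\section{Main theoretical results}\label{sec:main}

\begin{assumption}[Loading matrices]\label{ass:load}
Each $A_\ell$ has orthonormal columns, and $1\le r<d$.
\end{assumption}

\begin{assumption}[Latent factors]\label{ass:factor}
The $F_{j,t}$ are deterministic and satisfy $n_j^{-1}\sum_tF_{j,t}F_{j,t}^\top\succeq\lambda_jI_r$ and $\max_t\|F_{j,t}\|^2\le C_\lambda\lambda_j$.
\end{assumption}

\begin{assumption}[Idiosyncratic noise]\label{ass:noise}
All entries of all $E_{j,t}$ are independent $\mathcal N(0,\sigma^2)$ variables.
\end{assumption}

Up to the naming of constants, these are the assumptions of \citet{CWC}, except that we permit $r_\ell=p_\ell$ for $\ell\ne k$. The upper bound uses Assumption~\ref{ass:factor} only through its consequence
\begin{equation}\label{eq:res}
\frac{\lambda_j}2I_r\preceq\frac1{n_j}\sum_{t\in J}F_{j,t}F_{j,t}^\top\preceq C_\lambda\lambda_jI_r\qquad\text{whenever }|J^c|\le\frac{n_j}{2C_\lambda}.
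\end{equation}

\subsection{Non-asymptotic upper bound}

\begin{theorem}\label{thm:upper}
Let Assumptions~\ref{ass:load}--\ref{ass:noise} hold. Suppose that, for a large enough constant $C_0$ and every $j\in[m]$,
\begin{align}
n_j\kappa_j&\ge C_0\Big\{D+\log(2K)\sum_{\ell\ne k}r_\ell(p_\ell-r_\ell)\Big\},\label{eq:snr}\\
n_j\eps_j\sqrt{1\wedge\kappa_j}&\ge C_0\log(e/\delta_j).\label{eq:size}
\end{align}
Then Algorithm~\ref{alg} is $(\boldsymbol\eps,\boldsymbol\delta)$-FDP, and for all $u\ge1$,
\[
\P\big\{\fn{\widehat P-P}^2>Cu^2\,\mathfrak R\big\}\le e^{-u}+C\sum_{j=1}^mw_j^2e^{-cn_j(1\wedge\kappa_j)} .
\]
If in addition $\kappa_j\le e^{n_j}$ for all $j$, then $\E\fn{\widehat P-P}^2\le C\,\mathfrak R$.
\end{theorem}

To compare with \citet[Theorem~1]{CWC}, put $\mathsf L=\log(dq\vee\sum_jn_j)$. Their bound has the same harmonic form, with $\Psi_j^2$ replaced by a quantity of order at least
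\begin{equation}\label{eq:old}
\mathsf L\Big(\frac{\sigma^2}{\lambda_j}+\frac{q\sigma^4}{\lambda_j^2}\Big)\Big\{\frac{dr\,\mathsf L}{n_j}+\frac{d^2r^2(r+\mathsf L)\log(e/\delta_j)}{n_j^2\eps_j^2}\Big\}.
\end{equation}
It requires $\lambda_j/\sigma^2\gtrsim d+\sqrt{dq}$ and $n_j\eps_j\gtrsim(r+\mathsf L)\{\log(e/\delta_j)+\sqrt{dr\log(e/\delta_j)}\}$.

Model \eqref{eq:model} remains valid, with the same $F_{j,t}F_{j,t}^\top$, if we declare $r_\ell=p_\ell$ for all $\ell\ne k$. Then $s=q$, the sum in \eqref{eq:snr} vanishes, and their conditions imply \eqref{eq:snr} and \eqref{eq:size}. Thus Theorem~\ref{thm:upper} applies throughout their range. Taking $u=\mathsf L$ recovers their statement without the factor $\log(e/\delta_j)$ and without the extra factor $r$.

Using the true ranks gives a further polynomial gain. Suppose that $K\ge3$, the ranks and $\sigma$ are fixed, all $p_\ell$ equal $d$, and $\lambda_j=d^a$ with $a\ge0$. Bound \eqref{eq:old} requires $a\ge K/2$, and it loses a factor $d^{K-1-a}$ when $a<K-1$. Theorem~\ref{thm:upper} requires only $n_j\gtrsim d^{1-a}$ and $n_j\eps_j\gtrsim\log(e/\delta_j)$. In particular, no client has to be able to produce a useful \emph{private} estimate on its own.

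\subsection{Minimax lower bound}

Let $\mathfrak P$ be the class of models satisfying Assumptions~\ref{ass:load}--\ref{ass:noise} with given dimensions, ranks, $\sigma$, $C_\lambda$ and $\lambda_1,\dots,\lambda_m$. Put $r'=r\wedge s$. Comparing ranks and traces shows that $\mathfrak P$ is empty unless $n_jr'\ge r$ and $C_\lambda\ge r/r'$.

\begin{theorem}\label{thm:lower}
Suppose that $C_\lambda\ge2r/r'$ and that, for every $j$, $n_jr'\ge r$ and
\begin{equation}\label{eq:delta}
D\,\delta_j\log^2(e/\delta_j)\le\sqrt{n_j}\,\eps_j^2 .
\end{equation}
Then every $\G$-valued estimator based on an $(\boldsymbol\eps,\boldsymbol\delta)$-FDP protocol, interactive or not, satisfies
\[
\sup_{\mathfrak P}\E\fn{\widehat P-P}^2\ge c\,\mathfrak R .
\]
\end{theorem}

Under the hypotheses of both theorems, including $\kappa_j\le e^{n_j}$, the minimax risk is therefore of exact order $\mathfrak R$, and interaction cannot improve it. The lower bound of \citet{CWC} treats fixed ranks and a common $\lambda$, and lacks the term $s\sigma^4/\lambda_j^2$. Their condition on $\delta_j$ has one logarithm fewer than \eqref{eq:delta}.

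\section{Necessity of local conditions}\label{sec:threshold}

Some condition like \eqref{eq:size} is needed. Let $m=1$ and $ne^{n\eps}\delta\le1/4$. Group privacy, applied to two projectors at distance $\sqrt2$, gives a risk of at least $e^{-n\eps}/8$ for every $\sigma$. For $\eps=1/2$, $\kappa=e^n$, fixed $D$ and large $n$, this is much larger than $\mathfrak R$.

Condition \eqref{eq:snr} is less obviously needed, because $\mathfrak R\to0$ when many weak clients are combined. The next result shows that it cannot be dropped.

\begin{theorem}\label{thm:threshold}
Let all ranks equal one and let $C_\lambda\ge2$. There is a constant $c_0>0$ with the following property. If, for every $j$,
\[
\lambda_j\le c_0\sigma^2,\qquad n_j\kappa_j\le c_0d,\qquad d^2\delta_j\log^2(e/\delta_j)\le\sqrt{n_j}\,\eps_j^2,
\]
then every noninteractive $(\boldsymbol\eps,\boldsymbol\delta)$-FDP estimator with values in $\G$ satisfies
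\[
\sup_{\mathfrak P}\E\fn{\widehat P-P}^2\ge c\Bigg[\bigg\{\sum_{j=1}^m\kappa_j\Big(\frac d{n_j}+\frac{d^3}{n_j^2\eps_j^2}\Big)^{-1}\bigg\}^{-1}\wedge1\Bigg].
\]
\end{theorem}

For example, fix $K$, let all $p_\ell$ equal a large $d$, and take $\lambda_j=c_0\sigma^2$, $\eps_j=1$ and $\delta_j=d^{-3}$. With $n_j=Cd$, the minimax risk is of order $1/m$. With $n_j=cd$, the noninteractive minimax risk is at least of order $(d/m)\wedge1$, although \eqref{eq:size} still holds. In this example the threshold \eqref{eq:snr} is sharp up to its constant.

\begin{remark}\label{rem:pca}
The results extend to the spiked covariance model, where $K=1$ and $F_{j,t}\sim\mathcal N(0,\lambda_jI_r)$. If $n_j\ge Cr$, Gaussian singular-value bounds and a union bound over $J$ give \eqref{eq:res}, for a large absolute $C_\lambda$, with probability at least $1-e^{-cn_j}$. Theorem~\ref{thm:upper} then applies conditionally on the factors. The proofs of Theorems~\ref{thm:lower} and~\ref{thm:threshold} cover this model too, without the conditions involving $r'$. Taking $n_j=r=1$, noninteractive locally private PCA with $\lambda=c_0\sigma^2$ has risk at least of order $\{d^3/(m\eps^2)\}\wedge1$. In this regime it cannot attain the rate $d^2/(m\eps^2)$ suggested by \citet{LCXZ}.
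\end{remark}

\section{Discussion}\label{sec:disc}

We have found the exact order of the minimax risk above a local estimation threshold, and shown that the same formula can fail below it. Three questions remain.

Firstly, Algorithm~\ref{alg} enumerates subsets and nets, whereas the procedure of \citet{CWC} runs in polynomial time. We do not know when $\mathfrak R$ can be attained efficiently.

Secondly, our tuning uses the ranks, $\sigma$, and the $\lambda_j$ up to constants. We have not developed a counterpart of their private calibration.

Thirdly, Theorem~\ref{thm:threshold} concerns rank one and $\lambda_j\le c_0\sigma^2$. For other parameters, \eqref{eq:snr} and \eqref{eq:size} need not be the weakest possible conditions, and the rate when they fail is open.

\appendix
\section{Additional details}

We rescale so that $\sigma=1$; thus $\kappa=\lambda^2/(\lambda+s)\le\lambda$. A symmetric matrix $Z$ with density $\varphi_1$ is called standard Gaussian. It satisfies $\E\|Z\|\le2\sqrt d$ and $\big\|\|Z\|\big\|_{\psi_1}\le C\sqrt d$. Besides the Bernstein, McDiarmid and Gaussian concentration inequalities, we use the following known facts.

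\begin{enumerate}
\item[(F1)] Let $0<y\le1$. The $d\times d$ matrices of rank at most $b$ and Frobenius norm at most one have a Frobenius $y$-net of size $(C/y)^{Cdb}$ \citep{CP}. The rank-$b$ projectors on $\R^a$ have a spectral $y$-net of size $(C/y)^{b(a-b)}$ \citep{Szarek}.
\item[(F2)] If $\gamma$ is a standard Gaussian measure and $\phi$ is $l$-Lipschitz, then the probability measure proportional to $e^\phi\gamma$ is the law of $Z+\zeta$, where $Z\sim\gamma$ and $\zeta$ has Euclidean norm at most $l$. Indeed, it is the time-one law of a Brownian motion $B$ with added F\"ollmer drift $\nabla_x\log\E e^{\phi(x+B_{1-t})}$ \citep{Lehec}, and this drift has norm at most $l$.
\item[(F3)] Independent centered vectors in a Euclidean space satisfy $\big\|\|\sum_j\xi_j\|_2\big\|_{\psi_1}^2\le C\sum_j\big\|\|\xi_j\|_2\big\|_{\psi_1}^2$. This follows from the Bernstein inequality in \citet[Theorem~3.3]{Pinelis}.
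\item[(F4)] The positivity sets of a function that is a quadratic polynomial in $b$ real parameters have VC dimension at most $Cb$ \citep{GJ}. For $n$ independent inputs, the expected supremum of the absolute centered counts over this class is at most $C\sqrt{nb}$, by symmetrization and Dudley's bound \citep[Chapter~8]{Ver}.
\item[(F5)] Let $\chi_1,\dots,\chi_n$ be independent processes indexed by a subset of the ball of radius $2$ in $\R^b$, with $\|\chi_i(z)\|_{\psi_1}\le l$ and $\|\chi_i(z)-\chi_i(z')\|_{\psi_1}\le l\|z-z'\|_2$. Then $\sup_z|\sum_i(\chi_i-\E\chi_i)(z)|\le Cl(\sqrt{nb}+b)$ with probability at least $1-e^{-b}$ \citep[Theorem~3.5]{Dirksen}.
\item[(F6)] If $\mathcal H$ has spherical Hessian at most $b<d-2$ on $\mathbb S^{d-1}$, then the probability measure with density proportional to $e^{\mathcal H}$ satisfies $\Var\psi\le\E\|\nabla\psi\|_2^2/(d-2-b)$ for smooth $\psi$ \citep[Section~4.8]{BGL}.
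\end{enumerate}

\section{Proofs for the main results}

\subsection{Proofs on privacy guarantee}

\begin{proof}[Proof of Lemma~\ref{lem:sens}]
Let the datasets differ at index $i$. If $I\in\mathcal S$ and $|I^c|<h$, then
\begin{equation}\label{eq:nb}
I'=I\setminus\{i\}\in\mathcal S'\quad\text{and}\quad\mathcal C'_{I'}\subseteq\mathcal C_I .
\end{equation}
Hence $\rho'\le\rho+1$ if $\rho<h$, and this is trivial otherwise. By symmetry, $|\rho-\rho'|\le1$.

Put $\mathcal C=\bigcup_{I\in\mathcal S}\mathcal C_I$. For stable $I_1,I_2$, the point $f_{I_1\cap I_2}$ lies in $\mathcal C_{I_1}\cap\mathcal C_{I_2}$. Thus $\mathcal C\subseteq\G$ has diameter at most $4\eta$, and $|\mathcal C|\le2^n$.

(i) A minimizer $I$ in \eqref{eq:T} satisfies $L|I^c|\le L\rho+4\eta$, so $|I^c|\le3h/4$. By \eqref{eq:nb}, $H'(v)\le H(v)+L$. Exchanging the datasets proves the claim.

(ii) Fix $f_0\in\mathcal C$, and let $\omega=\max_{f\in\mathcal C}\ip Z{f-f_0}/\tau$ for standard Gaussian $Z$. The cardinality and rank bounds give
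\[
\E\omega\le\frac{4\eta}\tau\big(\sqrt{2n}\wedge2\sqrt{2\bar rd}\big)\le\frac{16\eta\sqrt{n\wedge D}}\tau=\frac{\eps_0h}{16}.
\]
Since $\eps_0h\le n\wedge D$, we also have $8\eta^2/\tau^2\le\eps_0h/16$. At $M=f_0+\tau Z$,
\[
\frac{\varphi_\tau(M-f)}{\varphi_\tau(M-f_0)}=\exp\Big\{\frac{\ip Z{f-f_0}}\tau-\frac{\fn{f-f_0}^2}{2\tau^2}\Big\}.
\]
The function $\omega$ is $(4\eta/\tau)$-Lipschitz in $Z$. Gaussian concentration and Jensen's inequality yield, respectively,
\begin{align*}
\int\max_{f\in\mathcal C}\varphi_\tau(M-f)\,dM&\le e^{\E\omega+8\eta^2/\tau^2}\le e^{\eps_0h/8},\\
\int\min_{f\in\mathcal C}\varphi_\tau(M-f)\,dM&\ge e^{-\E\omega-8\eta^2/\tau^2}\ge e^{-\eps_0h/8}.
\end{align*}
As $\rho\le h/2$, it follows that $\int g\ge e^{-5\eps_0h/8}$. By \eqref{eq:nb}, each term of \eqref{eq:g} with $|I^c|<h$ is at most $e^{\eps_0}g'$. Hence $(g-e^{\eps_0}g')_+\le e^{-\eps_0h}\max_{f\in\mathcal C}\varphi_\tau(\cdot-f)$, whose integral is at most $e^{-7\eps_0h/8}$.
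\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dp}]
Fix a client and two neighboring datasets, and condition on the $W_t$ and on $\mathcal N$. If $\rho\wedge\rho'>h/4$, both messages are zero. Otherwise $\rho\vee\rho'\le h/2$. The laws of $N-\rho$ and $N-\rho'$ satisfy the privacy inequality with parameters $(\eps_0,e^{-\eps_0h/8})$.

In the tournament release, $\beta$ changes by at most $L$, so the parameters are $(2\eps_0,0)$. In the envelope release, let $\zeta=e^{-\eps_0h/4}$ and let $\mu,\mu'$ be the normalized laws. Lemma~\ref{lem:sens}(ii), used in both directions, gives $\int_Sg\le e^{\eps_0}\int_Sg'+\zeta\int g$ and $(1-\zeta)\int g'\le e^{\eps_0}\int g$. Hence $(1-\zeta)\mu(S)\le e^{2\eps_0}\mu'(S)+\zeta$, and the parameters are $(2\eps_0,2\zeta)$.

Composition gives the parameters $(\eps,3e^{-\eps h/24})$, and $3e^{-\eps h/24}\le\delta$. Averaging over the conditioning completes the proof.
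\end{proof}

\subsection{Auxiliary lemmas with proofs}

Define $\bar\eta=\max_{|J^c|\le2h}\fn{f_J-P}$, $\pi=\P(\bar\eta>\eta)$ and $\eta^+=\bar\eta\one\{\bar\eta>\eta\}$.

\begin{lemma}[Uniform accuracy over subsamples]\label{lem:sub}
For each $\eta_0\in(0,1/4]$, there are constants $C_\eta,\kappa_*,c_h$ such that the following holds under \eqref{eq:snr} and \eqref{eq:size} for all large $C_0$. We have $\eta\le\eta_0$, $\pi\le1/4$, and
\begin{equation}\label{eq:eta}
\eta\le\frac C{\sqrt\kappa}\Big(\sqrt{\frac Dn}+\frac hn\Big),\qquad
\frac{\eta\sqrt{n\wedge D}}h\le\frac{C\sqrt D}{n\sqrt\kappa},\qquad
\|\eta^+\|_{\psi_1}\le C\sqrt{\frac D{n\kappa}} .
\end{equation}
Moreover, $\pi\le2e^{-2n}$ if $\kappa\ge\kappa_*$, and $\pi\le e^{-cn\kappa}$ otherwise. Here $c,C$ may depend on $\eta_0$, but not on $C_0$.
\end{lemma}

\begin{proof}
We take $c_h\le1/(32C_\lambda)$, so that \eqref{eq:res} applies whenever $|J^c|\le2h$. By \eqref{eq:size}, $h\asymp n\sqrt{1\wedge\kappa}$. The first two bounds in \eqref{eq:eta} then follow from the definition of $\eta$. Since $\bar\eta^2\le2D$, the third will follow from
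\begin{equation}\label{eq:tail}
\P(\bar\eta>x)\le2\exp\{-cn\kappa(x^2\wedge1)\},\qquad x\ge\eta .
\end{equation}
By (F1) and \eqref{eq:snr}, $\log|\mathcal Q|\le Cn\kappa/C_0$. Also, some $Q^*\in\mathcal Q$ satisfies $V^\top Q^*V\succeq(1-\frac1{2K})^{K-1}I_s\succeq I_s/2$.

\medskip\noindent\textbf{Case 1: $\kappa\ge\kappa_*$.}
The samples $(Y_t^+)$ and $(Y_t^-)$ are independent, each with noise variance $2$. Write
\[
S^\pm_{J,Q}=A\Lambda_{J,Q}A^\top+\frac{2s|J|}nI_d+\Delta^\pm_{J,Q},\qquad
\Lambda_{J,Q}=\frac1n\sum_{t\in J}F_tV^\top QVF_t^\top .
\]
Let $\|\Delta\|_\diamond\ge\|\Delta\|$ be the supremum of $\ip B\Delta$ over symmetric $B$ with rank at most $2\bar r$ and $\fn B\le1$. For one such $B$, the variable $\ip B{\Delta^\pm_{J,Q}}$ is a sum of two terms. The first is centered Gaussian with variance at most $8C_\lambda\lambda/n$. The second is $2/n$ times a sum of $s|J|$ independent copies of $z^\top Bz-\operatorname{tr}B$, with $z\sim\mathcal N(0,I_d)$. For $0<y\le1$, Bernstein's inequality gives
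\[
\P\big(|\ip B{\Delta^\pm_{J,Q}}|>y\lambda\big)\le4\exp\Big\{-cn\Big(\frac{y^2\lambda^2}{\lambda+s}\wedge y\lambda\Big)\Big\}\le4e^{-cn\kappa y^2}.
\]
A difference of two admissible $B$ splits into two orthogonal symmetric matrices of rank at most $2\bar r$. So a $1/4$-net from (F1) approximates $\|\cdot\|_\diamond$ within a factor of two, and
\begin{equation}\label{eq:dia}
\P\big(\|\Delta^\pm_{J,Q}\|_\diamond>y\lambda\big)\le\exp(CD-cn\kappa y^2).
\end{equation}

If $\kappa_*$ and $C_0$ are large, a union bound over at most $2^n|\mathcal Q|$ pairs shows that all $\|\Delta^+_{J,Q}\|$ are at most $\lambda/16$, except with probability $e^{-cn\kappa}$. Since $\Lambda_{J,Q^*}\succeq(\lambda/4)I_r$, Weyl's inequality then gives $\Lambda_{J,Q_J}\succeq(\lambda/8)I_r$ for every $J$.

Condition on such a sample $(Y_t^+)$. If $\|\Delta^-_{J,Q_J}\|_\diamond\le x\lambda/32$ with $x\le1$, then $S^-_{J,Q_J}$ has a positive $r$th eigengap, so $f_J\in\G$. Its optimality gives
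\[
\frac\lambda{16}\fn{f_J-P}^2\le\ip{P-f_J}{A\Lambda_{J,Q_J}A^\top}\le\ip{f_J-P}{\Delta^-_{J,Q_J}}\le\frac{x\lambda}{32}\fn{f_J-P}.
\]
By \eqref{eq:dia}, $\P(\bar\eta>x)\le e^{-cn\kappa}+\exp\{C(D+n)-cn\kappa x^2\}$ for $x\le1$. Choose $C_\eta$ large, and then $\kappa_*$ and $C_0$ so large that $\eta\le\eta_0$. This gives \eqref{eq:tail} and $\pi\le2e^{-2(D+n)}\le1/4$.

\medskip\noindent\textbf{Case 2: $\kappa<\kappa_*$.}
Fix $P'\in\G\setminus\{P\}$ and $Q\in\mathcal Q$. Let $\mu_i$ be the nonzero sines of the principal angles between $P$ and $P'$, and put $\mu^2=\sum_i\mu_i^2=\fn{P-P'}^2/2$. The matrix $P-P'$ has eigenvalues $\pm\mu_i$, with orthonormal eigenvectors $e_i^\pm$ such that $Pe_i^\pm=\sqrt{(1\pm\mu_i)/2}\,a_i$ for unit vectors $a_i$. Put $\nu_{ti}=\|QVF_t^\top A^\top a_i\|_2^2$ and $\nu_t=\mu^{-2}\sum_i\mu_i^2\nu_{ti}$. Then
\[
X_t:=\ip{P-P'}{Y_tQY_t^\top}\overset d=\sum_i\mu_i\Big\{\chi_s^2\Big(\nu_{ti}\frac{1+\mu_i}2\Big)-\chi_s^2\Big(\nu_{ti}\frac{1-\mu_i}2\Big)\Big\},
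\]
with independent noncentral chi-squared variables.

By the Poisson mixture representation, increasing a noncentrality parameter by $a$ adds an independent nonnegative variable with mean $a$ and variance $4a$. Hence $X_t\overset d=\Gamma_1-\Gamma_2+\omega$, where the three terms are independent, $\Gamma_1$ and $\Gamma_2$ have the same continuous law, and $\omega\ge0$. With $v^2=2\mu^2(s+\nu_t)$ and $b=\mu^2\nu_t$, we have
\[
\Var\Gamma_1\le v^2,\qquad\E\omega=b,\qquad\Var\omega=4\sum_i\mu_i^3\nu_{ti}\le4vb .
\]
The interval $\E\Gamma_1\pm2v$ has probability at least $3/4$. Cutting it into pieces of length $y$ and using the Cauchy--Schwarz inequality shows that $\P(|\Gamma_1-\Gamma_2|<y)\ge y/\{2(4v+y)\}$. Another use of that inequality gives
\begin{equation}\label{eq:sign}
\E\sgn X_t=\P(|\Gamma_1-\Gamma_2|<\omega)\ge\frac12\E\frac\omega{4v+\omega}\ge\frac b{2(8v+b)}\ge0 .
\end{equation}

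For $Q=Q^*$, condition \eqref{eq:res} gives $n^{-1}\sum_{t\in J}\nu_t\ge\lambda/4$ whenever $|J^c|\le n/(2C_\lambda)$. So more than $n/(2C_\lambda)$ indices have $\nu_t\ge\lambda/4$, and for these $b/v\ge c\mu\sqrt\kappa$. Since $\kappa<\kappa_*$, there is $c_1>0$ such that $\sum_{t=1}^n\E\sgn X_t\ge c_1n\sqrt\kappa$ whenever $Q=Q^*$ and $\fn{P'-P}>\eta_0/2$.

Let $\Omega$ be the supremum over $P',P'',Q$ of the absolute deviation of $\sum_{t=1}^n\sgn\ip{P''-P'}{Y_tQY_t^\top}$ from its mean. We can write $P''-P'=B_1B_1^\top-B_2B_2^\top$ with $B_1,B_2\in\R^{d\times\bar r}$. By (F4) and McDiarmid's inequality, $\P(\Omega>C\sqrt{nD}+y)\le|\mathcal Q|e^{-y^2/(2n)}$. Thus, for large $C_0$, we have $\Omega\le c_1n\sqrt\kappa/4$ except with probability $e^{-cn\kappa}$.

Choose $c_h$ so that $h\le c_1n\sqrt\kappa/16$. On this event, for every $J$ and every $P'$ with $\fn{P'-P}>\eta_0/2$,
\[
G_J(P)\le\Omega+2h<c_1n\sqrt\kappa-\Omega-2h\le G_J(P').
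\]
All minimizers of $G_J$ are therefore within $\eta_0/2$ of $P$. So is their center, which lies in their closed convex hull. Its image under $\Top$ is its nearest point in $\G$, so $\fn{f_J-P}\le\eta_0$. This proves $\pi\le e^{-cn\kappa}\le1/4$, and hence \eqref{eq:tail}.
\end{proof}

\begin{lemma}[Curvature]\label{lem:curv}
If $B$ is symmetric, commutes with $P$, and $\|B-P\|\le1/4$, then for all $P'\in\G$,
\[
\tfrac14\fn{P-P'}^2\le\ip{P-P'}B\le\tfrac34\fn{P-P'}^2 .
\]
\end{lemma}

\begin{proof}
Relative to the range and kernel of $P$, the diagonal blocks of $P-P'$ are positive and negative semidefinite, with traces $\pm\fn{P-P'}^2/2$. Hence $\ip{P-P'}P=\fn{P-P'}^2/2$. As $B-P$ is block diagonal, $|\ip{P-P'}{B-P}|\le\fn{P-P'}^2/4$.
\end{proof}

\begin{lemma}[Local release]\label{lem:local}
Assume the conditions of Theorem~\ref{thm:upper}, with $\eta_0$ a small absolute constant. The client passes with probability at least $1-\pi$. Conditionally on passing, its message has the law of $P+\tau_*Z+\xi$, where $Z$ is standard Gaussian, $\tau_*$ is deterministic, and
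\[
\tau_*\sqrt D\le C\Psi,\qquad\big\|\fn\xi\big\|_{\psi_1}\le C\Psi,\qquad P\,\E\xi=(\E\xi)P,\qquad\|\E\xi\|\le1/4 .
\]
The matrices $Z$ and $\xi$ need not be independent.
\end{lemma}

\begin{proof}
If $\bar\eta\le\eta$, then $\rho=0$ and the client passes. Since $\pi\le1/4$, conditioning on passing increases $\psi_1$-norms by at most an absolute factor.

\medskip\noindent\textbf{Step 1. Symmetry.}
As in \citet{CWC}, let $O=2P-I_d$. Multiplying every $Y_t$ and $W_t$ on the left by $O$ preserves their joint law and replaces each $f_J$ by $Of_JO$. Also, $O\mathcal NO$ has the law of $\mathcal N$. So, conditionally on passing, $OMO$ has the law of $M$, and the mean of $M$ commutes with $P$.

\medskip\noindent\textbf{Step 2. Envelope release.}
Given the data and the $W_t$, the density of $(M-P)/\tau$ relative to the standard Gaussian law is proportional to $e^\phi$, where
\[
\phi(z)=\max_{I\in\mathcal S}\min_{f\in\mathcal C_I}\Big\{\frac{\ip z{f-P}}\tau-\frac{\fn{f-P}^2}{2\tau^2}-\eps_0|I^c|\Big\}.
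\]
This function is $(\bar\eta/\tau)$-Lipschitz. By (F2), $M=P+\tau Z+\xi$ with $\fn\xi\le\bar\eta\le\eta+\eta^+$. Since $h\le D/\eps_0$, \eqref{eq:eta} gives $\tau\sqrt D+\eta+\|\eta^+\|_{\psi_1}\le C\Psi$. We take $\tau_*=\tau$.

\medskip\noindent\textbf{Step 3. Means of the tournament statistics.}
For the tournament release, take $\tau_*=0$ and $\xi=M-P$. Here $D<\eps_0h\le n$, so \eqref{eq:eta} gives $L\le C/(n\sqrt\kappa)$ and $\alpha\le C\Psi$. By \eqref{eq:T}, $T$ is odd, and with $\mathcal C=\bigcup_{I\in\mathcal S}\mathcal C_I$,
\begin{equation}\label{eq:comp}
T(v)-T(v')\le\max_{f\in\mathcal C}\ip{v-v'}f .
\end{equation}

Let $\widetilde f_J=f_J$ if $\fn{f_J-P}\le\eta$, and $\widetilde f_J=P$ otherwise. Define $\widetilde T$ from this family. For it, $\rho=0$ on every dataset. By the proof of Lemma~\ref{lem:sens}(i), changing one pair $(Y_t,W_t)$ changes $\widetilde T(v)$ by at most $L$. The symmetry in Step~1 gives $\E\widetilde T(v)=\E\widetilde T(OvO)$. Applying \eqref{eq:comp} with $v'=-OvO$, we obtain
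\begin{equation}\label{eq:mean}
\E\widetilde T(v)\le\sup_{f\in\G:\,\fn{f-P}\le\eta}\ip v{(f+OfO)/2}.
\end{equation}

Condition on $\mathcal N$ and choose $P_0\in\mathcal N$ within $\alpha$ of $P$. Write $x(P')=\fn{P'-P_0}$, so that $\fn{P'-P}^2\ge x(P')^2/2-\alpha^2$. For $P'\in\mathcal N\setminus\{P_0\}$ we have $x(P')\ge\alpha$. Hence every $B$ as in Lemma~\ref{lem:curv} satisfies
\begin{equation}\label{eq:drift}
\ip{v(P',P_0)}B\le\frac{\alpha^2-x(P')^2/8}{x(P')}\le\alpha-\frac{x(P')}8 .
\end{equation}
By \eqref{eq:mean}, the same upper bound holds for $\E\widetilde T(v(P',P_0))$.

\medskip\noindent\textbf{Step 4. Accuracy of the tournament.}
Define $\Xi=\max_{P'\in\mathcal N}\{T(v(P',P_0))+x(P')/16\}\ge0$, and define $\widetilde\Xi$ likewise from $\widetilde T$. By (F1), at most $(Ci)^{CD}$ points of $\mathcal N$ satisfy $i\alpha\le x(P')<(i+1)\alpha$, for each $i\ge1$. Since $\alpha^2\ge nDL^2$, McDiarmid's inequality gives, for $y\ge0$,
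\[
\P\{\widetilde\Xi>(1+y)\alpha\}\le\sum_{i\ge1}(Ci)^{CD}e^{-2D(y+i/16)^2}\le e^{D(C-2y^2)} .
\]
Thus $\|\widetilde\Xi\|_{\psi_1}\le C\alpha$. If $\bar\eta\le\eta$, then $\Xi=\widetilde\Xi$. Otherwise, \eqref{eq:comp} with $v'=0$ and \eqref{eq:drift} with $B=P$ give $\Xi\le\alpha+\bar\eta$. So $\Xi\le\widetilde\Xi+\alpha+\eta^+$ whenever the client passes.

By the definition of $\Xi$ and the oddness of $T$, we have $\beta(P_0)\le\Xi$ and $\beta(P')\ge x(P')/16-\Xi$. Hence $\beta(P')-\beta(P_0)\ge x(P')/32$ when $x(P')\ge64\Xi$. Since $\eps_0\alpha/L\ge D$, the final draw satisfies, for $y\ge1$ and conditionally on all preceding randomness,
\[
\P\{x(M)\ge64\Xi+y\alpha\}\le e^{-Dy/64}\sum_{i\ge1}(Ci)^{CD}e^{-Di/64}\le e^{D(C-y/64)} .
\]
Therefore $\big\|\fn\xi\big\|_{\psi_1}\le C_1(\alpha+\|\eta^+\|_{\psi_1})\le C\Psi$, where $C_1$ is absolute.

\medskip\noindent\textbf{Step 5. Bias.}
In the tournament case, $\alpha\le16\eta+C\sqrt{D/(n\kappa)}$. So in both cases $\E\fn\xi\le C_2\eta_0+C\sqrt{D/(n\kappa)}$, where $C_2\ge1$ is absolute and $C$ does not depend on $C_0$. Take $\eta_0=1/(8C_2)$, and then take $C_0$ large.
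\end{proof}

\medskip\noindent\textbf{A prior for the lower bounds.}
Fix $V$, and let $U=[A,A_\perp]$ be a Haar orthogonal matrix with columns $u_1,\dots,u_d$. For each client, put $\theta=C_\lambda\lambda$ and $F_t=\sqrt\theta\,B_tO_t$. Here the $O_t\in\R^{r'\times s}$ are independent, with uniformly distributed orthonormal rows. The matrices $B_t\in\R^{r\times r'}$ are such that the columns of $[B_1,\dots,B_n]$ run cyclically through the standard basis of $\R^r$. Each basis vector occurs at least $nr'/(2r)$ times, so Assumption~\ref{ass:factor} holds surely.

We integrate out the factors, and write $\E_U$ for expectation given $U$. For $a\le r<b$, consider the rotation of $U$ with derivatives $\dot u_a=u_b$ and $\dot u_b=-u_a$. The scores of record $t$ along these rotations are the entries of
\[
S_t=Z_tm_t^\top\in\R^{(d-r)\times r},\qquad Z_t=A_\perp^\top Y_tV,\qquad m_t=\E_U(F_t\mid A^\top Y_tV).
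\]
Given $U$, the matrix $Z_t$ has independent standard normal entries and is independent of $m_t$. We claim that
\begin{equation}\label{eq:m}
(\E\fn{m_t}^l)^{1/l}\le C\sqrt{lr\kappa}\quad(l\ge2),\qquad\E m_tm_t^\top\preceq C\kappa I_r .
\end{equation}

If $\lambda\ge s$, the first bound follows from $\fn{m_t}^2\le r\theta$. Suppose that $\lambda<s$. As $\fn{F_t}$ is constant, $m_t=\nabla\psi(A^\top Y_tV)$, where $\psi(y)=\log\E e^{\ip{F_t}y}$. The conditional mean of a standard Gaussian $s\times s$ matrix given its orthogonal polar factor is that factor times a scalar of order $\sqrt s$. Jensen's inequality therefore gives $0\le\psi(y)\le C\theta\fn y^2/s$. By convexity, $\fn{\nabla\psi(y)}\le C\theta\fn y/s$. The first bound follows, since $\fn{A^\top Y_tV}$ has $L^l$-norm at most $C\sqrt{lrs}$ and $\kappa\ge\lambda^2/(2s)$. For the second bound, rotation invariance of $O_t$ gives $\E m_tm_t^\top=(\E\fn{m_t}^2/r')B_tB_t^\top$, and $r\le C_\lambda r'$.

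For the Gaussian factors of Remark~\ref{rem:pca}, the formula for $S_t$ is unchanged and $m_t\sim\mathcal N(0,\kappa I_r)$. So \eqref{eq:m} holds in that model too.

For a transcript $\mathcal T$, define $\widehat S_j=\E(\sum_tS_{j,t}\mid\mathcal T,U)$ and $\mathcal I_j=\E\fn{\widehat S_j}^2$.

\begin{lemma}[A van Trees inequality for the Haar prior]\label{lem:vt}
Every $\G$-valued estimator based on $\mathcal T$ satisfies $\E\fn{\widehat P-P}^2\ge(D/d)\wedge\{D^2/(2\sum_j\mathcal I_j)\}$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\fn{\widehat P-P}^2/2=\operatorname{tr}\{\widehat P(I_d-P)\}$. Along the rotation indexed by $(a,b)$, the derivative of $u_b^\top\widehat Pu_a$, with $\widehat P$ held fixed, is $u_b^\top\widehat Pu_b-u_a^\top\widehat Pu_a$. These derivatives sum to $r\mathcal L-(d-r)(r-\mathcal L)=d\mathcal L-D$. Haar measure is invariant under the rotations, so integration by parts gives
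\[
D-d\,\E\mathcal L=\E\Big\langle A_\perp^\top\widehat PA,\sum_j\widehat S_j\Big\rangle .
\]
The likelihood of a transcript factorizes over the clients. Their datasets are thus independent given $(\mathcal T,U)$, and $\E\ip{\widehat S_i}{\widehat S_j}=\E\ip{\sum_tS_{i,t}}{\sum_tS_{j,t}}=0$ for $i\ne j$. Also $\fn{A_\perp^\top\widehat PA}^2\le\mathcal L$. Hence $D-d\,\E\mathcal L\le(\E\mathcal L\sum_j\mathcal I_j)^{1/2}$. Either $\E\mathcal L\ge D/(2d)$, or the left side is at least $D/2$.
\end{proof}

The next lemma refines the score-contraction argument used by \citet{CCV} and \citet{CWC}, by keeping the average over $U$ inside the supremum. Fix a client. Let $\mathcal R_t$ consist of all records, of all clients, other than its record $t$. For a noninteractive protocol, $\widehat S$ depends on $\mathcal T$ only through that client's message. We then take $\mathcal T$ to be this message, and $\mathcal R_t$ to be the client's own other records.

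\begin{lemma}[Information contraction]\label{lem:contr}
Define
\[
\Gamma=\max_t\E\sup_{|\phi|\le1}\E\big[\fn{\E_U\{\phi(Y_t)S_t\}}^2\bigm|\mathcal R_t\big],
\]
where the function $\phi$ may not depend on $U$. Then
\[
\mathcal I\le C\min\big\{nD\kappa,\ n^2\eps^2\Gamma+\delta\log^2(e/\delta)\,n^{3/2}D\kappa\big\}.
\]
\end{lemma}

\begin{proof}
Given $U$ and the $m_t$, the matrix $\sum_tS_t$ is centered Gaussian with expected squared norm $(d-r)\sum_t\fn{m_t}^2$. By \eqref{eq:m} and Jensen's inequality, $\big\|\fn{\widehat S}\big\|_{\psi_1}\le C\sqrt{nD\kappa}$. This gives the first bound.

Put $R=C\sqrt{nD\kappa}\log(e/\delta)$ with $C$ large. Let $\widetilde S(\mathcal T,U)=\widehat S\one\{\fn{\widehat S}\le R\}$ and $\widetilde{\mathcal I}=\E\fn{\widetilde S}^2$. Then $\mathcal I\le\widetilde{\mathcal I}+\delta R^2$ and $\widetilde{\mathcal I}=\sum_t\E\ip{\widetilde S}{S_t}$.

Fix $t$. Given $\mathcal R_t$, let $\mu_y$ be the law of $\mathcal T$ when record $t$ equals $y$. Clip the density, relative to $\mu_0$, of the absolutely continuous part of $\mu_y$ to $[e^{-\eps},e^\eps]$. Privacy gives
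\[
\mu_y=\mu_0+\phi_y\mu_0+\varrho_y,\qquad|\phi_y|\le2\eps,
\]
where the signed measure $\varrho_y$ has total variation mass at most $2\delta$. None of these objects depends on $U$.

We bound the three resulting contributions to $\E\ip{\widetilde S}{S_t}$. The first is zero, because $\E(S_t\mid U,\mathcal R_t)=0$. The third is at most $2\delta R\,\E\fn{S_t}\le C\delta R\sqrt{D\kappa}$. The second equals
\[
\E\int\big\langle\widetilde S(z,U),\E\{\phi_{Y_t}(z)S_t\mid U,\mathcal R_t\}\big\rangle\,\mu_0(dz)\le2\eps\sqrt\Gamma\,\Big(\E\int\fn{\widetilde S(z,U)}^2\mu_0(dz)\Big)^{1/2}.
\]
By privacy, the last expectation is at most $e\widetilde{\mathcal I}+\delta R^2$. Summing over $t$ gives
\[
\widetilde{\mathcal I}\le2n\eps\{\Gamma(e\widetilde{\mathcal I}+\delta R^2)\}^{1/2}+Cn\delta R\sqrt{D\kappa}.
\]
Solving for $\widetilde{\mathcal I}$ gives the second bound.
\end{proof}

\subsection{Proofs of theorems}

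\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Privacy follows from Proposition~\ref{prop:dp} and \eqref{eq:size}. Let $\mathcal A$ be the set of passing clients. Since each $\pi_j\le1/4$, Chebyshev's inequality gives
\begin{equation}\label{eq:fail}
\P\Big(\sum_{j\in\mathcal A}w_j<\frac12\Big)\le16\sum_jw_j^2\pi_j .
\end{equation}

Condition on a set $\mathcal A$ of weight at least $1/2$. The messages remain independent. For $j\in\mathcal A$, let $\bar w_j=w_j/\sum_{i\in\mathcal A}w_i\le2w_j$. By Lemma~\ref{lem:local}, with all sums over $\mathcal A$,
\[
\sum_j\bar w_jM_j=B+\bar\tau Z+\bar\xi,\qquad B=P+\sum_j\bar w_j\E\xi_j,\qquad\bar\xi=\sum_j\bar w_j(\xi_j-\E\xi_j),
\]
where $Z$ is standard Gaussian and $\bar\tau^2=\sum_j\bar w_j^2\tau_{*j}^2$. The matrix $B$ satisfies the conditions of Lemma~\ref{lem:curv}, and $\widehat P$ maximizes $\ip{\cdot}{\sum_j\bar w_jM_j}$ over $\G$. Therefore
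\[
\tfrac14\fn{\widehat P-P}^2\le\ip{P-\widehat P}B\le\ip{\widehat P-P}{\bar\tau Z+\bar\xi}\le\fn{\widehat P-P}\big(\bar\tau\sqrt{2\bar r}\,\|Z\|+\fn{\bar\xi}\big).
\]
By (F3), the conditional $\psi_1$-norm of $\fn{\widehat P-P}$ is at most $C(\sum_{j=1}^mw_j^2\Psi_j^2)^{1/2}=C(\sum_{j=1}^m\Psi_j^{-2})^{-1/2}$. Together with $\fn{\widehat P-P}^2\le2\bar r$, \eqref{eq:fail} and Lemma~\ref{lem:sub}, this proves the tail bound.

If $\kappa_j\le e^{n_j}$, Lemma~\ref{lem:sub} gives $\bar r\pi_j\le C\bar r/(n_j\kappa_j)\le C\Psi_j^2$. The event in \eqref{eq:fail} then contributes at most $C\sum_jw_j^2\Psi_j^2$ to the risk, which proves the bound in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $\fn B\le1$ and $|\phi|\le1$, \eqref{eq:m} gives
\[
\ip B{\E_U\{\phi(Y_t)S_t\}}^2\le\E_U\ip B{S_t}^2=\E\fn{Bm_t}^2\le C\kappa .
\]
So $\Gamma\le C\kappa$. By Lemma~\ref{lem:contr} and \eqref{eq:delta}, $\mathcal I_j\le C\kappa_j(n_jD\wedge n_j^2\eps_j^2)\le CD^2\Psi_j^{-2}$. The prior is supported on $\mathfrak P$ and $D/d\ge\bar r/2$, so Lemma~\ref{lem:vt} completes the proof.
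\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Now $A=a$ is uniform on $\mathbb S^{d-1}$ and $F_t=\pm\sqrt\theta$. For small $c_0$, we have $\theta\le1/2$ and $\kappa\asymp\theta^2$. Only $y_t=Y_tV=F_ta+z_t$, with $z_t\sim\mathcal N(0,I_d)$, carries information on $a$. Averaging over the other coordinates, we may treat $\phi$ as a function of $y_t$. We show that $\Gamma\le C\kappa/d$.

\medskip\noindent\textbf{Step 1. Reduction to the posterior second moment.}
The Hermite expansion of $\phi$ gives symmetric $l$-tensors $\Phi_l$ with $\sum_l\fn{\Phi_l}^2\le1$ and
\[
\E_U\phi(y_t)=\sum_{l\ge0}\frac{\E F_t^l}{\sqrt{l!}}\ip{\Phi_l}{a^{\otimes l}} .
\]
The norm of $\E_U\{\phi(y_t)S_t\}$ equals that of the spherical gradient of this function of $a$. We have $\E F_t=0$ and $|\E F_t^l|/\sqrt{l!}\le\theta^{l/2}$, and the same holds for Gaussian factors. So this norm is at most $\sum_{l\ge2}l\theta^{l/2}\fn{\Phi_l[a]}$, where $\Phi_l[a]$ denotes contraction in one index.

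Put $\Sigma_t=\E(aa^\top\mid\mathcal R_t)$. Then $\E(\fn{\Phi_l[a]}^2\mid\mathcal R_t)\le\|\Sigma_t\|$. Minkowski's inequality gives $\Gamma\le C\theta^2\max_t\E\|\Sigma_t\|$.

\medskip\noindent\textbf{Step 2. The local posterior is spread out.}
Since the protocol is noninteractive, $\mathcal R_t$ contains only the client's own records. The posterior density of $a$ is proportional to $e^{\mathcal H}$, where $\mathcal H(a)=\sum_{i\ne t}\log\cosh x_i$ and $x_i=\sqrt\theta\,a^\top y_i$. Its spherical Hessian at $a$, in a unit tangent direction $v$, is at most $\sum_{i\ne t}\chi_i(a,v)$, where
\[
\chi_i(a,v)=\theta(v^\top y_i)^2-x_i\tanh x_i .
\]
Given the true loading, the $y_i$ are independent and sub-Gaussian with an absolute constant, and $I_d\preceq\E y_iy_i^\top\preceq(1+\theta)I_d$. The inequality $x\tanh x\ge x^2-x^4/3$ gives $\E\chi_i\le C\theta^2$. Since $|(x\tanh x)'|\le2|x|$, the conditions of (F5) hold with $l=C\theta$ and $b=2d$. For Gaussian factors, the Hessian has summands $\lambda(1+\lambda)^{-1}\{(v^\top y_i)^2-(a^\top y_i)^2\}$, which have the same two properties.

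Thus, with probability at least $1-e^{-d}$, the Hessian is everywhere at most
\[
C\{n\theta^2+\theta\sqrt{nd}+\theta d\}\le d/4,
\]
provided that $c_0$ is small. The posterior is symmetric under $a\mapsto-a$, so it has mean zero. For $d\ge4$, applying (F6) to linear functions gives $\|\Sigma_t\|\le4/d$ on this event. As $\|\Sigma_t\|\le1$ always, we obtain $\E\|\Sigma_t\|\le5/d$ for every $d$.

\medskip\noindent\textbf{Step 3. Conclusion.}
We have shown that $\Gamma\le C\kappa/d$. Lemma~\ref{lem:contr} and the condition on $\delta_j$ give $\mathcal I_j\le C\kappa_j\{n_jd\wedge(n_j^2\eps_j^2/d)\}$. Lemma~\ref{lem:vt}, with $D=d-1$, proves the theorem.
\end{proof}

\end{document}
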